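\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\B}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sc}{\mathcal S}
\newcommand{\X}{\mathcal X}
\title{Exact decay and growth rates for waves with time-dependent damping of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lebeau's formula gives the best decay rate of the autonomous damped wave equation as the smaller of a spectral term and a geodesic average. In this paper the corresponding formula is found for aperiodic time-dependent damping of arbitrary sign on a closed manifold. Eigenvalues are replaced by exponents of entire solutions of limit equations. For damping that is only measurable in time, geodesic averages can give the wrong rate, and even the wrong sign. When non-closed geodesics are dense, the correct term is shown to be the rate of a one-dimensional system that couples the two directions along each geodesic. As an application, the worst rate produced by fast switching is computed on every closed manifold. The proofs use superpositions of beams, transference, and compactness of time translates.
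\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold and geodesics have unit speed. We study complex solutions of
\begin{equation}\label{eq}
(\partial_t^2-\Delta_g+2W(x,t)\partial_t)u=0,\qquad (u,\partial_tu)|_{t=0}\in H^1(M)\times L^2(M),
\end{equation}
with energy $E(u,t)=\frac12\int_M|\nabla u|^2+|\partial_tu|^2\,dx$. Our goal is to compute
\[
\alpha=\sup\{\beta\in\R:\ \exists C,\ E(u,t_0+t)\le Ce^{-\beta t}E(u,t_0)\text{ for all solutions }u\text{ and }t_0,t\ge0\}.
\]
A negative value means exponential amplification. For $W$ independent of time, Lebeau \cite{Le} showed that $\alpha/2$ is the minimum of the spectral gap and the least long-time average of $W$ along geodesics. An aperiodic damping has neither eigenvalues nor Floquet multipliers, so the first term must be replaced. It turns out that in general the second must be replaced too.

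\begin{assumption}\label{A1}
$W:M\times[0,\infty)\to\R$ is measurable in $t$, $|W|\le K$, and the functions $W(\cdot,t)$ are equicontinuous.
\end{assumption}

This is in force in the whole paper. Set $W=0$ for $t<0$. For bounded functions on $M\times\R$, write $F_n\rightharpoonup F$ if $\int_0^tF_n(x,\tau)d\tau\to\int_0^tF(x,\tau)d\tau$ locally uniformly in $(x,t)$. We call $V$ a \emph{limit damping} if $W(\cdot,t_n+\cdot)\rightharpoonup V$ for some $t_n\to\infty$.

Let $\Sc$ be the set of $\beta\in\R$ for which there are a limit damping $V$ and a solution of $(\partial_t^2-\Delta_g+2V\partial_t)u=0$ on $M\times\R$ with
\[
0<\sup_{t\in\R}e^{\beta t}E(u,t)<\infty .
\]
Put $\kappa=\inf\Sc$, with $\inf\emptyset=+\infty$. With $\gamma$ ranging over geodesics, put
\[
L(T)=\liminf_{t_0\to\infty}\inf_\gamma\frac1T\int_0^TW(\gamma(t),t_0+t)\,dt,\qquad L_\infty=\lim_{T\to\infty}L(T).
\]

\begin{theorem}\label{T1}
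Suppose that
\begin{equation}\label{mean}
\lim_{h\to0^+}\sup_{t_0\ge0}\int_{t_0}^{t_0+1}\|W(\cdot,t+h)-W(\cdot,t)\|_{L^\infty}\,dt=0.
\end{equation}
Then $\alpha=\min(2L_\infty,\kappa)$.
\end{theorem}

Condition \eqref{mean} holds for uniformly continuous damping, for periodic damping, and for switching with a positive dwell time. Theorem \ref{T1} follows from a more general result, in which $W$ may oscillate at the frequency of the wave.

We say that sequences $t_n,\lambda_n\to\infty$ \emph{generate the limit pair} $(V,Z)$ if
\[
W(x,t_n+t)\rightharpoonup V,\qquad e^{2i\lambda_nt}W(x,t_n+t)\rightharpoonup Z .
\]
Any such sequences generate a limit pair after extraction, by Lemma \ref{compact}. Given a limit pair and a geodesic $\gamma$, consider on the line $\R_s$ the system
\begin{equation}\label{string}
\begin{cases}(\partial_t+\partial_s)p+Vp+Zq=0,\\ (\partial_t-\partial_s)q+\overline Zp+Vq=0,\end{cases}
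\end{equation}
where $V$ and $Z$ are evaluated at $(\gamma(s),t)$. Let $G_\gamma(T)$ be its propagator on $L^2(\R;\C^2)$ from time $0$ to time $T$. Define
\[
N(T)=\sup_{(V,Z),\,\gamma}\|G_\gamma(T)\|,\qquad \alpha_\infty=-\lim_{T\to\infty}\frac2T\log N(T).
\]
The limits defining $L_\infty$ and $\alpha_\infty$ exist by Lemma \ref{pairs}.

\begin{theorem}\label{T2}
\begin{enumerate}
\item We have $\min(\alpha_\infty,\kappa)\le\alpha\le\min(2L_\infty,\kappa)$. If $\alpha<\alpha_\infty$, then $\alpha\in\Sc$.
\item If the non-closed geodesics are dense in $S^*M$, then
\[
\alpha=\min(\alpha_\infty,\kappa).
\]
\item Let $\beta<\alpha_\infty$. For each limit damping $V$, the solutions with $\sup_{t\le0}e^{\beta t}E(u,t)<\infty$ form a finite-dimensional space. Its dimension is bounded independently of $V$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Part 3 shows that below $\alpha_\infty$ the set $\Sc$ comes from finitely many modes of each limit equation. For periodic or autonomous damping, this part of $\Sc$ is given by Floquet multipliers or eigenvalues. See Proposition \ref{floquet}.
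\item The hypothesis of part 2 holds if the closed geodesics have measure zero. This covers negative curvature and flat tori of dimension at least two. It fails on round spheres, where we do not obtain a formula for every measurable time dependence. Theorems \ref{T1} and \ref{T3} need no such hypothesis.
\end{enumerate}
\end{remark}

The new term can be computed for fast switching. For real $c,z\in C(M)$ with $z\ge0$, consider
\begin{equation}\label{ric}
r'(s)=\big(z(\gamma(s))+\e\big)(1+r^2)-2\big(c(\gamma(s))-\mu\big)r,\qquad r(0)=0.
\end{equation}
Call $\mu\in\R$ \emph{admissible} if there is $\e>0$ such that, for every geodesic $\gamma$, the solution exists on $[0,\infty)$. Let $R(c,z)$ be the supremum of the admissible $\mu$.

\begin{theorem}\label{T3}
Let $a,b\in C(M;\R)$ with $b\ge0$, and let $0<\theta<1$. Let $W=a(x)+\sigma(t)b(x)$, where $0\le\sigma\le1$ is measurable and $\int_t^{t+h}\sigma\to\theta h$ as $t\to\infty$ for every $h>0$. Put
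\[
c=a+\theta b,\qquad z=\frac{\sin\pi\theta}{\pi}\,b,
\]
and let $\alpha_c$ be the rate for the autonomous damping $c$. Then
\[
\min(\alpha_c,2R(c,z))\le\alpha\le\alpha_c .
\]
The left inequality is an equality when $\sigma$ is the indicator function of $\{t:\cos(t^{3/2})>\cos\pi\theta\}$.
\end{theorem}

Section \ref{S5} contains examples with $\alpha<0<\min(2L_\infty,\kappa)$. Thus \eqref{mean} cannot be dropped from Theorem \ref{T1}.

\subsection{Functional Analysis Framework}

Let $D=\sqrt{-\Delta_g}$, $D_\lambda=D-\lambda$ and $H=L^2(M;\C^2)$. In terms of $v=(\partial_tu-iDu,\ \partial_tu+iDu)$, equation \eqref{eq} reads
\[
\partial_tv+iJDv+WB_0v=0,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad B_0=\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
Write $U(t,t')$ for its propagator on $H$, and $U_V$ when the damping is $V$. These have norm at most $e^{2K|t-t'|}$, as do the propagators of \eqref{string}. We have $\|v\|^2=4E(u,t)$. Data modulo constants correspond to the invariant subspace $H_0=\{v:\int v_1=\int v_2\}$.

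The main estimate is the following bound, which is uniform in the starting time.

\begin{proposition}\label{high}
For all $T,\e>0$ there is $\Lambda>0$ such that
\[
\|U(t_0+T,t_0)\one_{D>\Lambda}\|\le N(T)+\e\qquad\text{for all }t_0\ge\Lambda .
\]
\end{proposition}

\subsection{Literature Review}

Exponential decay under geometric control goes back to \cite{RT74}. The exact autonomous rate was found in \cite{Le}, which also treats boundaries. See \cite{KT} for the essential spectrum. The formula was extended to matrix damping in \cite{Kl} and to pseudodifferential damping in \cite{KK}.

Time-periodic problems are studied in \cite{RT75,LRLTT,PS}. For nonnegative, bounded, uniformly continuous damping, Kleinhenz \cite{K} proved that $\alpha>0$ if and only if $L_\infty>0$. He also proved $\alpha\le2L_\infty$ for nonnegative continuous damping. We use his technique of obtaining uniformity in the starting time from compactness of the translates of $W$. Non-stationary damping on noncompact spaces is treated in \cite{AT}. To our knowledge, no formula for $\alpha$ was known for general aperiodic damping, even if it is smooth and nonnegative.

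Stability criteria for on-off damping are given in \cite{HMV,HST}. For coefficients that depend on time alone, resonance with individual Fourier modes is well known \cite{CDS,GG}. Systems like \eqref{string}, and the threshold $\pi/2$ in Example \ref{unstable}, occur in the coupled-mode theory of optical phase conjugation \cite{YP}.

Several tools below are classical. Limit equations defined by convergence of primitives appear in \cite{Ar}. Detecting spectrum by bounded entire solutions is an idea of Ma\~n\'e and of Sacker and Sell, see \cite{SS,CL}. The volume argument for part 3 of Theorem \ref{T2} is standard for Lyapunov exponents \cite{Ru}. Lower bounds through localized waves go back to \cite{Ra}. Section \ref{S3} adapts the transference method \cite{CW}, and the Riccati weight in Section \ref{S5} follows \cite{BC}.

\subsection{Outline}

Section \ref{S2} turns solutions of \eqref{string} into waves on $M$. Section \ref{S3} proves Proposition \ref{high}. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}. The appendices collect facts about weak limits and pseudodifferential operators.

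\section{Lower bounds on the propagator}\label{S2}

Call a limit pair \emph{flexible} if there is $\lambda_n\to\infty$ with the following property. For every sequence $\lambda_n'\ge\lambda_n/2$, there is $t_n\to\infty$ such that $(t_n,\lambda_n')$ generate the pair. The aim of this section is the next result.

\begin{proposition}\label{lower}
Let $(V,Z)$ be a limit pair and $\gamma$ a geodesic. Suppose that $\gamma$ is not closed or that the pair is flexible. Then for every $T>0$,
\[
\limsup_{t_0\to\infty}\|U(t_0+T,t_0)|_{H_0}\|\ge\|G_\gamma(T)\|.
\]
\end{proposition}

\subsection{Limit pairs and averaging}

\begin{lemma}\label{pairs}
\begin{enumerate}
\item For each limit damping $V$, the pair $(V,0)$ is a flexible limit pair.
\item The supremum of $\|G_\gamma(T)\|$ over these pairs and all $\gamma$ is $e^{-TL(T)}$.
\item The functions $N(T)$ and $e^{-TL(T)}$ are submultiplicative.
\item If \eqref{mean} holds, every limit pair has $Z=0$, and $\alpha_\infty=2L_\infty$.
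\end{enumerate}
\end{lemma}

\begin{proof}
Write $W_n=W(\cdot,t_n+\cdot)$ and suppose $W_n\rightharpoonup V$.

1) By the Riemann--Lebesgue lemma and equicontinuity, we can choose $\lambda_n\ge n$ so that $|\int_0^te^{2i\lambda\tau}W_n\,d\tau|\le1/n$ on $M\times[-n,n]$ for all $\lambda\ge\lambda_n/2$.

2) If $Z=0$, then $\|G_\gamma(T)\|=\sup_{s,\pm}\exp(-\int_0^TV(\gamma(s\pm t),t)dt)$. Freezing $\gamma$ on short time intervals shows that $\int_0^TW_n(\gamma(t),t)dt\to\int_0^TV(\gamma(t),t)dt$ uniformly in $\gamma$. Lemma \ref{compact} now gives the claim.

3) Suppose $(t_n,\lambda_n)$ generate $(V,Z)$. A subsequence of $(t_n+\tau,\lambda_n)$ generates the time translate of $(V,e^{i\phi}Z)$, for some constant $\phi$. Replacing $q$ by $e^{i\phi}q$ removes this phase from \eqref{string}. Composing propagators gives the claim.

4) With $h=\pi/(2\lambda_n)$, we have
\[
\int_0^te^{2i\lambda_n\tau}W_n(\tau)\,d\tau=\frac12\int_0^te^{2i\lambda_n\tau}\big(W_n(\tau)-W_n(\tau+h)\big)d\tau+O(h)\longrightarrow0.\qedhere
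\]
\end{proof}

We next reduce to smooth spatial dependence. Given $\eta>0$, take a fine smooth partition of unity $(b_j)$ and points $x_j\in\operatorname{supp}b_j$. Set $Pf=\sum f(x_j)b_j$. For a fine enough partition, $P$ changes $W$ and all its limit pairs by at most $\eta$. By Lemma \ref{compact}, the limit pairs of $PW$ are exactly the pairs $(PV,PZ)$, and flexibility is preserved. By Duhamel's formula, all propagators over time $T$ change by at most $C_T\eta$.

So in proving Propositions \ref{high} and \ref{lower} we may assume that
\begin{equation}\label{smooth}
W(x,t)=\sum_j\sigma_j(t)b_j(x),
\end{equation}
a finite sum with bounded $\sigma_j$ and linearly independent $b_j\in C^\infty(M;\R)$. We assume this until the end of Section \ref{S3}. Limit pairs then have the same form.

For data in $C_c^\infty(\R;\C^2)$, the solution of \eqref{string} is now compactly supported in $s$, and smooth in $s$ and in the initial point of $\gamma$ in $S^*M$. It is Lipschitz in $t$, together with these derivatives. This follows by differentiating the integral equations along characteristics.

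For a limit pair put
\[
\B=\begin{pmatrix}V&Z\\ \overline Z&V\end{pmatrix},\qquad \mathcal L_\lambda=\partial_t+iJD_\lambda+\B .
\]

\begin{lemma}\label{average}
Let $(t_n,\lambda_n)$ generate $(V,Z)$. Let $w_n:[0,T]\to H$ be Lipschitz, with $w_n$, $\partial_tw_n$ and $D_{\lambda_n}w_n$ uniformly bounded. Then
\[
\|U(t_n+T,t_n)w_n(0)-e^{-i\lambda_nTJ}w_n(T)\|\le e^{2KT}\int_0^T\|\mathcal L_{\lambda_n}w_n\|\,dt+o(1).
\]
\end{lemma}

\begin{proof}
The function $e^{i\lambda_ntJ}U(t_n+t,t_n)w_n(0)$ is annihilated by $\partial_t+iJD_{\lambda_n}+\B_n$, where
\[
\B_n=W(x,t_n+t)\begin{pmatrix}1&e^{2i\lambda_nt}\\e^{-2i\lambda_nt}&1\end{pmatrix}.
\]
Let $A_n(t)=\int_0^t(\B_n-\B)$. This is a combination of the $b_j$ whose matrix coefficients tend to zero uniformly on $[0,T]$. Since $[D,b_j]$ is bounded, $D_{\lambda_n}A_nw_n=o(1)$. Therefore
\begin{align*}
(\partial_t+iJD_{\lambda_n}+\B_n)(w_n-A_nw_n)&=\mathcal L_{\lambda_n}w_n-A_n\partial_tw_n-(iJD_{\lambda_n}+\B_n)A_nw_n\\
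&=\mathcal L_{\lambda_n}w_n+o(1).
\end{align*}
Duhamel's formula completes the proof.
\end{proof}

\subsection{Beam construction}

Fix $0\le\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and let $k(\tau)=\int\chi(r-\tau)\chi(r)\,dr$. Then $\int k>0$.

\begin{lemma}\label{beam}
Fix a geodesic $\gamma$ and $S>0$. There is $\tau_0>0$ such that, for each small $\delta>0$, there are unit vectors $f_\lambda\in L^2(M)$ with the following properties as $\lambda\to\infty$.
\begin{enumerate}
\item For $b\in C^\infty(M)$ and $|s|\le S$,
\[
\limsup\|(b-b(\gamma(s)))e^{-isD}f_\lambda\|\le C\delta,
\]
with $C$ independent of $\delta$ and $s$.
\item $\langle e^{-i\tau D_\lambda}f_\lambda,f_\lambda\rangle\to k(\tau/\delta)$ for $|\tau|\le\tau_0$. If $\gamma$ is not closed, this holds for $|\tau|\le2S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take normal coordinates $(r,y)$ for a hypersurface orthogonal to $\gamma$ at $\gamma(0)$. Then $g=dr^2+g_r(y)$ and $\gamma(r)=(r,0)$ for $|r|\le2\tau_0$. Write the volume form as $m^2\,dr\,dy$. Choose a smooth $\psi(y)$ supported in $|y|<\delta$ with $\int|\psi|^2dy=1$. Define
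\[
f[A]=m^{-1}A(r)\psi(y)e^{i\lambda r},\qquad f_\lambda=f[\delta^{-1/2}\chi(\cdot/\delta)].
\]
For fixed $\delta$ and a fixed test function $A$, direct calculation gives
\[
(D^2-\lambda^2)f[A]=-2i\lambda f[A']+O_{L^2}(1).
\]
Applying $(D+\lambda)^{-1}$ shows that $D_\lambda f[A]=O(1)$. The same holds for $A'$, so $2\lambda(D+\lambda)^{-1}f[A']=f[A']+O(\lambda^{-1})$. Hence $D_\lambda f[A]=-if[A']+O(\lambda^{-1})$. For $A=\delta^{-1/2}\chi(\cdot/\delta)$ and $|\tau|\le\tau_0$, Duhamel's formula gives
\[
e^{-i\tau D_\lambda}f[A]=f[A(\cdot-\tau)]+O(\lambda^{-1}).
\]
This proves the first claim of part 2.

By Appendix \ref{B}, $\langle\Op(a)f_\lambda,f_\lambda\rangle$ converges to the integral of $a$ against a probability measure on $S^*M$. Its support $X$ lies within $C\delta$ of the initial point of $\gamma$. Egorov's theorem, applied to $|b-b(\gamma(s))|^2$, gives part 1.

Let $\varphi_\tau$ be the geodesic flow. If $\gamma$ is not closed and $\delta$ is small, then $X\cap\varphi_\tau(X)=\emptyset$ for $\tau_0\le|\tau|\le2S$. Choose a real symbol $a$ equal to $1$ on $X$ and to $0$ on $\varphi_\tau(X)$. Then $\Op(a)f_\lambda=f_\lambda+o(1)$ and $\Op(a)^*e^{-i\tau D}f_\lambda=o(1)$. So the inner product tends to $0$, which equals $k(\tau/\delta)$ when $2\delta<\tau_0$.
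\end{proof}

\subsection{Proof of Proposition \ref{lower}}

Let $h=(p,q)$ solve \eqref{string}, with $h(0)\in C_c^\infty$ and $\|h(0)\|=1$. Choose $S$ so that $h$ is supported in $|s|\le S$ for $0\le t\le T$. Fix $0<c_0<\|h(T)\|$. It suffices to show that the upper limit in the proposition is at least $c_0$.

For $\omega\in\R$, superpose the beams by setting
\[
w(t)=w_{\lambda,\omega}(t)=\int h(t,s)\,e^{-isD_{\lambda+\omega}}f_\lambda\,ds .
\]
Integration by parts shows that applying $iD_{\lambda+\omega}$ replaces $h$ by $\partial_sh$. Thus $w$, $\partial_tw$ and $D_{\lambda+\omega}w$ are uniformly bounded. By \eqref{string},
\[
\mathcal L_{\lambda+\omega}w=\int\big(\B(x,t)-\B(\gamma(s),t)\big)h(t,s)\,e^{-isD_{\lambda+\omega}}f_\lambda\,ds .
\]
Lemma \ref{beam} and dominated convergence give, uniformly in $t$ and $\omega$,
\begin{equation}\label{error}
\|\mathcal L_{\lambda+\omega}w\|\le C\delta+o(1)\qquad(\lambda\to\infty).
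\end{equation}

We now compare this error with the size of $w$. We have
\[
\|w(t)\|^2=\iint h(t,s)\cdot\overline{h(t,s')}\,e^{i\omega(s-s')}\langle e^{-i(s-s')D_\lambda}f_\lambda,f_\lambda\rangle\,ds\,ds'.
\]
If $\gamma$ is not closed, let $\nu$ be the point mass at $\omega=0$. Otherwise let $\nu$ be the Fej\'er probability measure with $\int e^{i\omega\tau}d\nu=(1-|\tau|/\tau_0)_+$. In both cases Lemma \ref{beam} gives
\[
\lim_{\delta\to0}\lim_{\lambda\to\infty}\frac1\delta\int\|w_{\lambda,\omega}(t)\|^2d\nu(\omega)=\|h(t)\|^2\int k .
\]
Also $\nu(|\omega|>\lambda/2)\to0$. So there is $c_1>0$ such that, for small $\delta$ and then all large $\lambda$, some $|\omega|\le\lambda/2$ satisfies
\begin{equation}\label{size}
\|w(T)\|^2\ge c_0^2\|w(0)\|^2+c_1\delta .
\end{equation}
Here $\omega=0$ if $\gamma$ is not closed.

If $\gamma$ is not closed, take $\lambda=\lambda_n$ from sequences that generate the pair. Otherwise take $\lambda_n$ from the definition of flexibility. In either case there are $t_n$ such that $(t_n,\lambda_n+\omega_n)$ generate $(V,Z)$. Lemma \ref{average}, \eqref{error} and \eqref{size} give, for large $n$,
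\[
\|U(t_n+T,t_n)w_n(0)\|\ge(1-C\sqrt\delta)\|w_n(T)\|\ge(1-C\sqrt\delta)\,c_0\|w_n(0)\| .
\]
The first inequality and \eqref{size} also show that $\|w_n(0)\|$ is bounded below. Since $D_{\lambda_n+\omega_n}w_n(0)$ is bounded, the mean of $w_n(0)$ tends to zero. So $w_n(0)$ is within $o(1)$ of $H_0$. Letting $n\to\infty$ and then $\delta\to0$ finishes the proof. \qed

\section{Proof of the uniform high-frequency estimate}\label{S3}

There are two steps. We first localize to spectral windows of bounded width. We then represent every wave in such a window by solutions of \eqref{string}.

\begin{lemma}\label{local}
Let $U=U(t_0+T,t_0)$. There is $C$, independent of $t_0$, such that for all $\mu,\ell\ge1$,
\[
\|U\one_{D>\mu+\ell}\|\le\sup_{\lambda\ge\mu}\|U\one_{|D_\lambda|\le\ell}\|+C/\ell .
\]
\end{lemma}

\begin{proof}
The operator $e^{i\tau D}Ue^{-i\tau D}$ is the propagator with $W$ replaced by $e^{i\tau D}We^{-i\tau D}$. The two coefficients differ by at most $|\tau|\,\|[D,W]\|$. Hence $\|[e^{i\tau D},U]\|\le C|\tau|$.

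Let $\chi_\lambda=\ell^{-1/2}\chi(D_\lambda/\ell)$, so that $\int\|\chi_\lambda f\|^2d\lambda=\|f\|^2$. Fourier inversion and Plancherel's theorem in $\lambda$ give
\[
\int\|[\chi_\lambda,U]f\|^2d\lambda=\frac\ell{2\pi}\int|\widehat\chi(\ell\tau)|^2\|[e^{i\tau D},U]f\|^2d\tau\le\frac{C^2}{\ell^2}\|f\|^2 .
\]
Therefore $\|Uf\|\le(\int\|U\chi_\lambda f\|^2d\lambda)^{1/2}+C\|f\|/\ell$. If $f=\one_{D>\mu+\ell}f$, then $\chi_\lambda f=0$ for $\lambda<\mu$, and the claim follows.
\end{proof}

\begin{lemma}\label{transfer}
Let $(t_n,\lambda_n)$ generate $(V,Z)$. Fix $\ell$, and let $f_n=\one_{|D_{\lambda_n}|\le\ell}f_n$ be unit vectors in $H$. Then
\[
\limsup_n\|U(t_n+T,t_n)f_n\|\le\sup_\gamma\|G_\gamma(T)\| .
\]
\end{lemma}

\begin{proof}
Fix $\e>0$. Write $D_n=D_{\lambda_n}$ and $\psi(s)=\e^{1/2}\chi(\e s)$. Then $\|\psi\|_{L^2}=1$ and $\|\psi'\|_{L^2}\le C\e$. The functions
\[
F_n^0(s)=\psi(s)e^{isD_n}f_n
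\]
are unit vectors in $L^2(\R;H)=L^2(\R;\C^2)\otimes L^2(M)$. They have a fixed compact support in $s$, and $\partial_sF_n^0$ is bounded in this space.

Apply Rellich's theorem to the coefficients of $F_n^0$ in an orthonormal basis of $L^2(M)$. It gives orthonormal $e_1,\dots,e_m\in C_c^\infty(\R;\C^2)$, independent of $n$, such that the corresponding orthogonal projections satisfy
\[
\Big\|F_n^0-\sum_{l=1}^me_l\otimes f_{n,l}\Big\|\le\e,\qquad\sum_l\|f_{n,l}\|^2\le1 .
\]
Each $f_{n,l}$ lies in the spectral window of $f_n$, so $\|f_{n,l}\|_{H^{-1}}\to0$.

For $\rho\in S^*M$ let $\gamma_\rho$ be the geodesic starting at $\rho$, and put $h_l(t,s,\rho)=(G_{\gamma_\rho}(t)e_l)(s)$. Define
\[
F_n(t,s)=\sum_l\Op(h_l(t,s,\cdot))f_{n,l},\qquad w_n(t)=\int\psi(s)e^{-isD_n}F_n(t,s)\,ds .
\]
By Cauchy--Schwarz, $\|w_n(t)\|\le\|F_n(t)\|$ and $\|w_n(0)-f_n\|\le\e$.

We first bound $F_n(t)$. The Gram matrix $\Gamma_{l'l}(\rho)=\langle G_{\gamma_\rho}(t)e_l,G_{\gamma_\rho}(t)e_{l'}\rangle$ is smooth and satisfies $\Gamma\le\|G_{\gamma_\rho}(t)\|^2I$. If $c>\sup_\gamma\|G_\gamma(t)\|$, then $c^2I-\Gamma$ has a smooth Hermitian square root $Y$. The product and adjoint rules give
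\[
c^2\sum_l\|f_{n,l}\|^2-\|F_n(t)\|^2=\|\Op(Y)(f_{n,l})_l\|^2+o(1).
\]
Consequently
\begin{equation}\label{F}
\limsup_n\|F_n(t)\|\le\sup_\gamma\|G_\gamma(t)\|\le e^{2Kt}.
\end{equation}

Next, integration by parts in $s$ shows that $w_n$ has the bounds required in Lemma \ref{average}, and that
\[
\mathcal L_{\lambda_n}w_n=\int\psi\,e^{-isD_n}\big(\partial_t+J\partial_s+e^{isD}\B e^{-isD}\big)F_n\,ds+\int\psi'e^{-isD_n}JF_n\,ds .
\]
Each $h_l$ solves $(\partial_t+J\partial_s+\B(\gamma_\rho(s),t))h_l=0$. By Egorov's theorem, the first integral is therefore $O(\sum_l\|f_{n,l}\|_{H^{-1}})=o(1)$. The second has norm at most $C\e\|F_n(t)\|$.

For fixed $\e$, the norms $\|F_n(t)\|$ are uniformly bounded. So \eqref{F} and Fatou's lemma give $\limsup_n\int_0^T\|\mathcal L_{\lambda_n}w_n\|dt\le C_T\e$, with $C_T$ independent of $\e$. Lemma \ref{average} and \eqref{F} now prove the claim up to an error $C_T\e$. Let $\e\to0$.
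\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
Suppose it fails for some $T,\e$. Fix $\ell$ with $C/\ell<\e/3$ in Lemma \ref{local}. That lemma gives $t_n,\lambda_n\to\infty$ and unit vectors $f_n=\one_{|D_{\lambda_n}|\le\ell}f_n$ with $\|U(t_n+T,t_n)f_n\|\ge N(T)+\e/3$. A subsequence of $(t_n,\lambda_n)$ generates a limit pair. This contradicts Lemma \ref{transfer}.
\end{proof}

\section{The exact rate, proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

We no longer assume \eqref{smooth}. By part 4 of Lemma \ref{pairs}, Theorem \ref{T1} follows from part 1 of Theorem \ref{T2}.

\subsection{Upper bounds on $\alpha$}

Let $\beta<\alpha$, so that
\begin{equation}\label{decay}
\|U(t_0+T,t_0)|_{H_0}\|^2\le Ce^{-\beta T},\qquad t_0,T\ge0 .
\end{equation}
Proposition \ref{lower} and Lemma \ref{pairs} give $e^{-2TL(T)}\le Ce^{-\beta T}$. Hence $\alpha\le2L_\infty$.

For compactly supported $h$, the vector $G_{\gamma_\rho}(T)h$ depends continuously on $\rho$. So if the non-closed geodesics are dense, they suffice to compute $N(T)$. In that case Proposition \ref{lower} gives $N(T)^2\le Ce^{-\beta T}$, and hence $\alpha\le\alpha_\infty$.

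By Lemma \ref{cont}, each $U_V$ satisfies \eqref{decay} for all $t_0\in\R$. Let $\beta'\in\Sc$, with entire solution $u$. Then
\[
0<E(u,0)\le Ce^{-\beta T}E(u,-T)\le C'e^{(\beta'-\beta)T}
\]
for all $T>0$. Thus $\beta\le\beta'$, and $\alpha\le\kappa$.

\subsection{Construction of an extremal solution}

To finish parts 1 and 2, we assume $\alpha<\alpha_\infty$ and show that $\alpha\in\Sc$. Let $\widetilde U(t,t')=e^{\alpha(t-t')/2}U(t,t')|_{H_0}$. The definition of $\alpha$ gives
\[
\|\widetilde U(t'+\tau,t')\|\le C_ne^{\tau/n},\qquad\limsup_{t'\to\infty}\|\widetilde U(t'+\tau,t')\|\ge1,
\]
for all $n\ge1$ and $\tau>0$. Indeed, if the second inequality failed, iteration would give a rate larger than $\alpha$.

Fix $n$ and choose $\tau\ge2n$ with $C_ne^{-\tau/(2n)}<1/2$. Choose $t'\ge n$ and an orbit $v$ of $\widetilde U$ with $\|v(t')\|=1$ and $\|v(t'+\tau)\|\ge1/2$. The function
\[
t\longmapsto\|v(t)\|\,e^{-2|t-t'-\tau|/n},\qquad t\ge t',
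\]
tends to zero at infinity. It is below $1/2$ on $[t',t'+\tau/2]$ and at least $1/2$ at $t'+\tau$. So it attains its maximum at some $t_n\ge t'+n$. The orbit $v_n=v/\|v(t_n)\|$ satisfies
\begin{equation}\label{peak}
\|v_n(t_n)\|=1,\qquad\|v_n(t_n+t)\|\le e^{2|t|/n}\quad\text{for }t\ge-n .
\end{equation}

We claim that the sequence $v_n(t_n)$ is precompact. Choose $T$ with $e^{\alpha T/2}N(T)<1/2$. By Proposition \ref{high}, $\|\widetilde U(t+T,t)\one_{D>\Lambda}\|\le1/2$ for all large $t$ and $\Lambda$. For $j\ge0$ put
\[
d_j=\lim_{\Lambda\to\infty}\limsup_{n\to\infty}\|\one_{D>\Lambda}v_n(t_n-jT)\| .
\]
By \eqref{peak}, $d_j\le1$. Split $v_n(t_n-(j+1)T)$ into its parts with $D\le\Lambda$ and $D>\Lambda$, and propagate both for time $T$. The first image stays in a compact set, by Lemmas \ref{compact} and \ref{cont}. The norm of the second part is at least halved. Letting $\Lambda\to\infty$ gives $d_j\le d_{j+1}/2$. So $d_0=0$, which proves the claim.

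Pass to a subsequence with $v_n(t_n)\to f$ and $W(\cdot,t_n+\cdot)\rightharpoonup V$. Then $f\in H_0$ and $\|f\|=1$. Lemma \ref{cont} and \eqref{peak} give $e^{\alpha t/2}\|U_V(t,0)f\|\le1$ for all $t\in\R$. Thus $\alpha\in\Sc$.

\subsection{Finitely many slow modes}

Let $\beta<\alpha_\infty$. By Proposition \ref{high} and Lemma \ref{cont}, there are $T,\Lambda$ and $A\ge1$ such that every operator $Q=e^{\beta T/2}U_V(t+T,t)$ satisfies
\[
\|Q\|\le A,\qquad\|Q\one_{D>\Lambda}\|\le1/2 .
\]
Let $m$ be the rank of $\one_{D\le\Lambda}$ on $H$. On a subspace of dimension $d\ge m$, at most $m$ singular values of $Q$ exceed $1/2$. So $Q$ multiplies the norm of a $d$-fold wedge product by at most $A^m2^{m-d}$.

Let $v_1,\dots,v_d$ be orbits of $U_V$ such that $e^{\beta t/2}v_i(t)$ is bounded for $t\le0$. Propagating from time $-jT$ gives
\[
\|v_1(0)\wedge\dots\wedge v_d(0)\|\le C(A^m2^{m-d})^j\qquad\text{for all }j .
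\]
The orbits are therefore linearly dependent if $d>m(1+\log_2A)$. Constant solutions add one dimension. This completes the proof of Theorem \ref{T2}. \qed

\begin{proposition}\label{floquet}
Let $W$ have period $P$ in time, and let $\beta<2L_\infty$. Then $\beta\in\Sc$ if and only if $\mathcal M=U(P,0)|_{H_0}$ has an eigenvalue of modulus $e^{-\beta P/2}$. If $W$ is autonomous, this holds if and only if the generator on $H_0$ has an eigenvalue with real part $-\beta/2$.
\end{proposition}

\begin{proof}
The limit dampings are the translates of the periodic extension of $W$. So $\beta\in\Sc$ exactly when $e^{\beta P/2}\mathcal M$ has a nonzero orbit that is bounded in both directions. An eigenvector as in the statement gives such an orbit.

Conversely, such an orbit forces the spectrum of $e^{\beta P/2}\mathcal M$ to meet the unit circle. Proposition \ref{high} bounds the essential norm of $\mathcal M^j$ by $N(jP)=e^{-jPL(jP)}$. So the essential spectral radius of $\mathcal M$ is at most $e^{-PL_\infty}<e^{-\beta P/2}$. The spectral point is therefore an eigenvalue of finite multiplicity. In the autonomous case its eigenspace is invariant under the group, and so contains an eigenvector of the generator.
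\end{proof}

\section{Rates for fast switching}\label{S5}

\subsection{Proof of Theorem \ref{T3}}

The only limit damping is $c$, so $W$ and $c$ have the same $\kappa$ and $L_\infty$. Theorems \ref{T1} and \ref{T2} give $\alpha\le\alpha_c\le\kappa$ and $\alpha\ge\min(\alpha_\infty,\kappa)$. Write $R=R(c,z)$. It remains to prove that $\alpha_\infty\ge2R$, and that $\alpha\le2R$ for the stated signal.

1) We first show that every limit pair has $|Z|\le z$. After extraction, $Z=\zeta(t)b$, where $\zeta$ is the weak limit of $e^{2i\lambda_nt}\sigma(t_n+t)$. Since $0\le\sigma\le1$,
\[
\sigma\cos y\le(\cos y-\cos\pi\theta)_++\sigma\cos\pi\theta .
\]
The first term on the right has mean $\pi^{-1}\sin\pi\theta-\theta\cos\pi\theta$ in $y$. Put $y=2\lambda_nt+\phi$ and take weak limits. This gives $\operatorname{Re}(e^{i\phi}\zeta)\le\pi^{-1}\sin\pi\theta$ for every $\phi$, as required.

2) Let $\mu$ be admissible. Put $z_\e=z+\e$ and $A=\|c-\mu\|_{L^\infty}$. The solution of \eqref{ric} is nonnegative and satisfies $r'\ge\e(1+r^2)-2Ar$. It would blow up if it exceeded $1+2A/\e$. Hence
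\begin{equation}\label{rb}
\e e^{-2A}\le r(s)\le1+2A/\e\qquad\text{for }s\ge1 .
\end{equation}
Take a solution of \eqref{string} with continuous, compactly supported data. After shifting the parameter of $\gamma$, it is supported in $s\ge1$ for $0\le t\le T$. Let $I(t)=\int r^{-1}|p|^2+r|q|^2\,ds$. Differentiating along characteristics, and using \eqref{ric} and $|Z|\le z_\e$, we obtain
\begin{align*}
I'&=\int\Big(\big(r^{-1}\big)'-\frac{2c}r\Big)|p|^2-(r'+2cr)|q|^2-2(r+r^{-1})\operatorname{Re}(Zq\overline p)\,ds\\
&\le-2\mu I-\int z_\e(1+r^2)\Big(\frac{|p|}r-|q|\Big)^2ds\le-2\mu I .
\end{align*}
By \eqref{rb}, $N(T)\le Ce^{-\mu T}$ with $C$ independent of $T$. Thus $\alpha_\infty\ge2R$.

3) Now let $\sigma$ be the stated signal. For any $t_n\to\infty$, locally uniformly in $t$,
\[
(t_n+t)^{3/2}=t_n^{3/2}+\tfrac32t_n^{1/2}t+o(1).
\]
So the local averages of $\sigma$ tend to $\theta$. Given any $\lambda_n\to\infty$, we can choose $t_n$ with $t_n^{3/2}\in\pi+2\pi\mathbb Z$ and $\frac32t_n^{1/2}-2\lambda_n\to0$. Then $(t_n,\lambda_n)$ generate $(c,-z)$. This pair is therefore flexible.

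Let $\mu>R$ and $\e>0$. Along some geodesic $\gamma$, the solution of \eqref{ric} blows up at a point $\ell>0$. Along this geodesic solve
\[
X'=-(c-\mu)X+z_\e Y,\qquad Y'=(c-\mu)Y-z_\e X,\qquad X(0)=0,\quad Y(0)=1 .
\]
Then $r=X/Y$, so $X,Y\ge0$ on $[0,\ell]$ and $Y(\ell)=0$.

The system \eqref{string} with coefficients $(c,-z_\e)$ preserves nonnegativity. For a nonnegative continuous solution, put $F(t)=\int_0^\ell pY+qX\,ds$. Then
\[
F'=-\mu F+p(t,0)+q(t,\ell)X(\ell)\ge-\mu F .
\]
So this autonomous system has growth bound at least $-\mu$. Its propagator thus has norm at least $e^{-\mu T}$ for every $T>0$.

Replacing $z_\e$ by $z$ changes that propagator by at most $C_T\e$, uniformly in $\gamma$. Letting $\e\to0$ gives $\sup_\gamma\|G_\gamma(T)\|\ge e^{-\mu T}$ for the pair $(c,-z)$. By Proposition \ref{lower}, $\alpha\le2\mu$. Hence $\alpha\le2R$. \qed

\subsection{Examples}

Both examples use the extremal signal of Theorem \ref{T3}. Write $L_\infty[f]$ for the value of $L_\infty$ for the autonomous damping $f$.

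\begin{example}[On-off damping]
For admissible $\mu$, equation \eqref{ric} gives $(\log r)'\ge2(z-c+\mu)$. With \eqref{rb} this yields $R(c,z)\le L_\infty[c-z]$. So for $W=\sigma(t)b(x)\ge0$,
\[
\alpha\le2\Big(\theta-\frac{\sin\pi\theta}\pi\Big)L_\infty[b].
\]
This bound is cubic in $\theta$ as $\theta\to0$, whereas $2L_\infty=2\theta L_\infty[b]$ is linear.
\end{example}

\begin{example}[A local instability]\label{unstable}
Suppose that $c=0$ on a geodesic segment $\gamma([0,\ell])$, and that $m=\int_0^\ell z(\gamma(s))ds>\pi/2$. On this segment $\vartheta=\arctan r$ satisfies $\vartheta'=z+\e+\mu\sin2\vartheta$. It reaches $\pi/2$ whenever $\mu>-(m-\pi/2)/\ell$. Therefore
\[
\alpha\le-\frac{2m-\pi}\ell<0,
\]
whatever the values of $c$ elsewhere.

For instance, let $c\ge0$ be smooth and vanish exactly on a small closed ball. Let $b$ be large and supported in that ball, and set $a=c-\theta b$. The damping $c$ satisfies the geometric control condition, so $\min(2L_\infty,\kappa)=\alpha_c>0$ by \cite{RT74}. Thus the only limit equation is exponentially stable, and yet $\alpha<0$.
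\end{example}

\appendix

\section{Weak limits of the damping}

Let $\mathcal K\subset C(M;\C)$ consist of the functions that are bounded by $K$ and obey a fixed common modulus of continuity of the $W(\cdot,t)$. It is compact and convex. Let $\X$ be the set of measurable maps $\R\to\mathcal K$. It contains all translates and modulations of $W$.

\begin{lemma}\label{compact}
Every sequence in $\X$ has a subsequence with $F_n\rightharpoonup F\in\X$.
\end{lemma}

\begin{proof}
By Arzel\`a--Ascoli, a subsequence of the primitives converges locally uniformly. The difference quotients in $t$ of the limit belong to $\mathcal K$. For almost every $t$, they converge at all points of a countable dense subset of $M$, and hence in $\mathcal K$. Their limit is $F$.
\end{proof}

\begin{lemma}\label{cont}
If $V_n\rightharpoonup V$ in $\X$, then $U_{V_n}(t,t')\to U_V(t,t')$ strongly for all $t,t'\in\R$.
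\end{lemma}

\begin{proof}
We may take $t'=0$. Fix $f\in H$ and let $v(t)=U_V(t,0)f$. By Duhamel's formula and Gr\"onwall's inequality, it suffices to show that
\[
\int_0^te^{i\tau JD}(V_n-V)(\tau)B_0v(\tau)\,d\tau\longrightarrow0
\]
locally uniformly in $t$. For bounded $\tau$, the vectors $(V_n-V)(\tau)B_0v(\tau)$ stay in a compact subset of $H$. So we may freeze $e^{i\tau JD}$, and then $v(\tau)$, on the intervals of a fine partition. The error is small uniformly in $n$. On each interval, the integral of $V_n-V$ tends to zero in $C(M)$.
\end{proof}

\section{Pseudodifferential facts}\label{B}

We use the following standard results, see \cite{Ho,So}. The operator $D$ is a classical pseudodifferential operator of order one with principal symbol $|\xi|_g$. Hence $[D,b]$ is bounded on $L^2$ for $b\in C^\infty(M)$.

There is a continuous linear quantization $\Op$ from $C^\infty(S^*M)$ to operators of order zero, with $\Op(1)=I$. For $a,a'\in C^\infty(S^*M)$ and $b\in C^\infty(M)$, the operators
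\[
\Op(b)-b,\quad\Op(a)^*-\Op(\overline a),\quad\Op(a)\Op(a')-\Op(aa'),\quad e^{isD}\Op(a)e^{-isD}-\Op(a\circ\varphi_s)
\]
are bounded from $H^{-1}$ to $L^2$. The bounds are uniform for symbols and $s$ in bounded sets. The statement about the last operator is Egorov's theorem.

Finally, let $A$ and $r$ be smooth, with $r$ real and $|dr|=1$ near $\operatorname{supp}A$. As $\lambda\to+\infty$, we have $Ae^{i\lambda r}\to0$ in $H^{-1}$ and
\[
\Op(a)(Ae^{i\lambda r})=a(x,dr)Ae^{i\lambda r}+O_{L^2}(\lambda^{-1}).
\]

\end{document}
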